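\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
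\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cw}[1]{\omega_{#1}^\vee}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title[Normal loci of Schubert varieties]{Normal loci of Schubert varieties\\ in affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bieker--Richarz classification of normal Schubert varieties in affine Grassmannians.
It rests on a pointwise criterion: the Schubert variety for $\mu$ is normal along the orbit for $\la$ if and only if the simple coroots occurring in $\mu-\la$ are linearly independent in the Lie algebra.
The criterion is deduced from the simply connected case by a computation in $\SL_2$ and a bound on pole orders, uniformly in all Dynkin types.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p$.
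By theorems of Faltings \cite{Fal} and Pappas--Rapoport \cite{PR}, the Schubert varieties in the affine Grassmannian $\Gr_G$ are normal as long as $p\nmid\#\pi_1(G_\der)$.
Haines--Louren\c{c}o--Richarz \cite{HLR} discovered that the hypothesis is needed: if $G$ is almost simple and $p\mid\#\pi_1(G)$, then all but finitely many of them fail to be normal.
The exceptions were listed by Bieker--Richarz \cite{BR}.
Bieker \cite{Bie} then explained the list through the fundamental group of a Levi subgroup and extended it to tamely ramified groups.

In this note we decide normality at each point directly.
This gives a shorter proof of the classification in \cite{BR}, and it also determines the normal locus, a question raised there.

\subsection{Results}
Choose a Borel pair $T\subset B$ in $G$.
For a dominant cocharacter $\mu$ let $\Gr_{G,\mu}$ be the associated orbit in $\Gr_G$ and $\Gr_{G,\leq\mu}$ its closure, see Section~\ref{sec:schubert}.
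We call $G$ \emph{almost simple} if it is semisimple and its Dynkin diagram is connected.
Its fundamental coweights $\cw1,\dots,\cw n$ are then numbered as in \cite[Planches]{Bou}.
For a half-spin group of type $D_n$ the numbering is chosen so that $\cw n\in X_*(T)$.
The theorem to be proved is \cite[Theorem 1.1]{BR}:

\begin{theorem}[Section~\ref{sec:classification}]\label{thm:classification}
Let $G$ be almost simple with $p\mid\#\pi_1(G)$, and let $\mu\neq0$ be a dominant cocharacter.
The variety $\Gr_{G,\leq\mu}$ is normal in exactly the following cases:
\begin{itemize}
\item $\mu$ is minuscule;
\item $G$ has type $A_n$ with $n\geq2$, and $\mu\leq d\cw1$ or $\mu\leq d\cw n$ for an integer $2\leq d\leq n$;
\item $G$ is adjoint of type $D_n$ with $n\geq5$ odd, and $\mu$ is $\cw1+\cw{n-1}$ or $\cw1+\cw n$;
\item $G$ is a half-spin group of type $D_n$ with $n\geq 6$ and $n\equiv2\bmod4$, and $\mu=\cw1+\cw{n-1}$;
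\item $G$ is adjoint of type $E_6$, and $\mu$ is one of $2\cw1$, $\cw3$, $\cw5$, $2\cw6$;
\item $G$ is adjoint of type $E_7$, and $\mu=\cw2$.
\end{itemize}
\end{theorem}

All the geometry is in the next statement.
We write $H_\nu=\nu\otimes1$ for the image of a cocharacter $\nu$ in $\frt=\mathrm{Lie}(T)=X_*(T)\otimes_\Z k$.

\begin{theorem}[Section~\ref{sec:locus}]\label{thm:locus}
Let $G$ be any connected reductive group over $k$, and let $\la\leq\mu$ be dominant cocharacters.
Expand $\mu-\la=\sum_in_i\al_i^\vee$ in simple coroots.
Then $\Gr_{G,\leq\mu}$ is normal along $\Gr_{G,\la}$ if and only if the vectors $H_{\al_i^\vee}$ with $n_i>0$ are linearly independent in $\frt$.
\end{theorem}

The condition is equivalent to $p\nmid\#\pi_1(M_\der)$, where $M$ is the Levi subgroup with these simple coroots.
For minimal $\la$ one therefore recovers the split case of \cite[Theorem 1.1]{Bie}.
The sufficiency of the condition, and its necessity for minimal degenerations, are already in \cite[Sections 6 and 7.1]{BR}.

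Both \cite{BR} and \cite{Bie} work with transversal slices and with versions of the Levi lemma of Malkin--Ostrik--Vybornov \cite{MOV}.
They derive non-normality from the quasi-minuscule case \cite[Corollary 6.2]{HLR} or an extension of it, and \cite{BR} also relies on Stembridge's classification of minimal degenerations \cite{Ste}.
None of these results is used here.
Apart from textbook facts, our only input is the normality theorem for groups with simply connected derived group, which the earlier proofs need as well.

The argument is as follows.
The differential of the normalization map can only kill tangent vectors in the direction of $\frt$.
On the normalization, the coefficients of such vectors at the point given by $\la$ span precisely the same space as the $H_{\al_i^\vee}$ with $n_i>0$ (Proposition~\ref{prop:cartan}).
So a vector is killed exactly when these become dependent for $G$.
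The tools are not new.
Testing normality on the differential is the method of \cite[Section 2]{HLR}.
Producing Cartan directions by conjugating root curves is taken from Pappas--Zhou \cite{PZ}.
The pole conditions are those of Finkelberg--Mirkovi\'c \cite{FM}, and Kisin--Pappas--Zhou \cite[Section 4]{KPZ} compare them with root curves in order to compute tangent spaces.
What we add is that the two bounds always single out the same subspace of $\frt$, which is all that matters for normality.

In type $A$ the normal locus takes the following form, which corrects \cite[Corollary 1.3]{BR}, see Remark~\ref{rem:correction}.

\begin{corollary}[Section~\ref{sec:typeA}]\label{cor:typeA}
Let $G$ be almost simple of type $A_n$ with $p\mid\#\pi_1(G)$.
In the notation of Theorem~\ref{thm:locus}, the variety $\Gr_{G,\leq\mu}$ is normal along $\Gr_{G,\la}$ if and only if $n_i=0$ for some index $i$ not divisible by $p$.
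\end{corollary}

\section{Schubert varieties}\label{sec:schubert}
Until the end of Section~\ref{sec:locus} the group $G$ is connected reductive.
Let $\Delta$ be the set of nodes of its Dynkin diagram.
For $i\in\Delta$ we have the simple root $\al_i$, the simple coroot $\al_i^\vee$ and the reflection $s_i$.
For $I\subset\Delta$ put
\[
Q_I^\vee=\sum_{i\in I}\Z\al_i^\vee\subset X_*(T),\qquad \frt_I=\sum_{i\in I}kH_{\al_i^\vee}\subset\frt .
\]
Thus $Q^\vee=Q_\Delta^\vee$ is the coroot lattice and $\pi_1(G)=X_*(T)/Q^\vee$.
We call $I$ \emph{independent} if the $H_{\al_i^\vee}$, $i\in I$, are linearly independent.
If $G_\der$ is simply connected, then every $Q_I^\vee$ is a direct summand of $X_*(T)$, and so every $I$ is independent.

For cocharacters $\nu,\mu$, dominant or not, $\nu\leq\mu$ means that $\mu-\nu=\sum_in_i\al_i^\vee$ with $n_i\in\Z_{\geq0}$.
In this case we set $I_{\nu,\mu}=\{i\in\Delta: n_i>0\}$.
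If $\mu$ is dominant, then
\begin{equation}\label{eq:neighbours}
\lan\al_j,\nu\ran\;\geq\;\#\{\text{neighbours of $j$ in $I_{\nu,\mu}$}\}\qquad\text{for all }j\notin I_{\nu,\mu},
\end{equation}
because $\lan\al_j,\nu\ran=\lan\al_j,\mu\ran-\sum_{i\neq j}n_i\lan\al_j,\al_i^\vee\ran$.

\subsection{Definition}
Put $\calO=k\pot\varpi$ and $F=k\rpot\varpi$.
The affine Grassmannian $\Gr_G$ is the \'etale sheaf quotient of $LG\colon R\mapsto G(R\rpot\varpi)$ by $L^+G\colon R\mapsto G(R\pot\varpi)$.
A cocharacter $\nu$ gives an element $\varpi^\nu=\nu(\varpi)$ of $T(F)$ and a point $x_\nu\in\Gr_G(k)$.
Every $L^+G$-orbit is the orbit $\Gr_{G,\mu}$ of $x_\mu$ for a unique dominant $\mu$, and it contains $x_{w\mu}$ for all $w$ in the Weyl group.
The \emph{Schubert variety} $\Gr_{G,\leq\mu}$ is the closure of $\Gr_{G,\mu}$ with its reduced structure.
It is an integral projective scheme, and it is the union of the $\Gr_{G,\la}$ for dominant $\la\leq\mu$.
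See \cite[Section 2.1]{Zhu} for these facts.

\subsection{Normality}
We use the following theorem as a black box.

\begin{theorem}[{\cite{Fal}, \cite[Theorem 0.3]{PR}}]\label{thm:sc}
If $G_\der$ is simply connected, then $\Gr_{G,\leq\mu}$ is normal for every dominant $\mu$.
\end{theorem}

\subsection{Tangent spaces}
Let $\frg=\frt\oplus\bigoplus_\be\frg_\be$ be the root decomposition of the Lie algebra of $G$.
\'Etale covers of the dual numbers $k[\varepsilon]$ split, so every tangent vector to $\Gr_G$ at $x_\la$ has the form $(1+\varepsilon Y)x_\la$ with $Y\in\frg(F)$.
This identifies the tangent space with
\begin{equation}\label{eq:tangent}
\calT_{x_\la}\Gr_G=\frg(F)/\Ad(\varpi^\la)\frg(\calO)
=\bigoplus_{r\geq1}\varpi^{-r}\frt\;\oplus\;\bigoplus_\be\frg_\be(F)/\varpi^{\lan\be,\la\ran}\frg_\be(\calO).
\end{equation}
The stabilizer of $x_\la$ in $G(\calO)$ acts through $\Ad$, and it preserves $\calT_{x_\la}\Gr_{G,\leq\mu}$ for dominant $\la\leq\mu$.
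In particular, this subspace is the sum of its $T$-weight spaces.
Its weight zero part is the space of \emph{Cartan directions}
\[
C_{\la,\mu}=\calT_{x_\la}\Gr_{G,\leq\mu}\;\cap\;\bigoplus_{r\geq1}\varpi^{-r}\frt .
\]

\section{Cartan directions}\label{sec:cartan}
In this section we bound $C_{\la,\mu}$ from both sides.
Fix dominant cocharacters $\la\leq\mu$ and put $I=I_{\la,\mu}$.

\begin{lemma}\label{lem:sl2}
Let $\be$ be a positive root with $x_{\la+\be^\vee}\in\Gr_{G,\leq\mu}$.
Then $\varpi^{-1}H_{\be^\vee}\in C_{\la,\mu}$.
\end{lemma}
\begin{proof}
Let $\SL_2$ act through the homomorphism $\SL_2\to G$ attached to $\be$, and let $E_{\pm\be}\in\frg_{\pm\be}$ be the images of the standard nilpotent matrices.
Since $\lan\be,\la\ran\geq0$, the lower unitriangular matrices in $\SL_2(\calO)$ fix $x_\la$.
For $a\in k^\times$ we have
\[
\begin{pmatrix}1&a\varpi^{-1}\\0&1\end{pmatrix}
=\begin{pmatrix}0&a\\-a^{-1}&\varpi\end{pmatrix}
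\begin{pmatrix}\varpi&0\\0&\varpi^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\a^{-1}\varpi&1\end{pmatrix},
\]
so the matrix on the left moves $x_\la$ into $G(\calO)x_{\la+\be^\vee}$.
Letting $a$ run through $\mathbb A^1$ we get a curve in $\Gr_{G,\leq\mu}$ whose derivative at $a=0$ is $\varpi^{-1}E_\be$.
The matrix $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ carries this tangent vector to $\varpi^{-1}(E_\be-H_{\be^\vee}-E_{-\be})$.
Now take the component of weight zero.
\end{proof}

The next lemma shows that there are enough such roots.
The device of adding simple coroots until one reaches a dominant element is familiar from \cite{Ste}.

\begin{lemma}\label{lem:coroots}
The lattice $Q_I^\vee$ is generated by positive coroots $\ga$ with $x_{\la+\ga}\in\Gr_{G,\leq\mu}$.
\end{lemma}
\begin{proof}
The coroots lying in $Q_I^\vee$ form a root system.
Call such a coroot \emph{short} if it has minimal length in its irreducible component of that system.
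Let $S$ be the set of short positive coroots $\ga\in Q_I^\vee$ with $\la+\ga\leq\mu$.
For $\ga\in S$ and $j\in I_{\la+\ga,\mu}\subset I$ we have
\begin{equation}\label{eq:step}
\lan\al_j,\ga\ran<0\quad\Longrightarrow\quad\lan\al_j,\ga\ran=-1\ \text{ and }\ s_j\ga=\ga+\al_j^\vee\in S .
\end{equation}
Indeed, $\ga$ and $\al_j^\vee$ are then non-proportional elements of one component, and $\ga$ is not longer than $\al_j^\vee$.
So the pairing is $-1$.
The coroot $s_j\ga$ is again short, and $\la+\ga+\al_j^\vee\leq\mu$ by the choice of $j$.

We check that $S$ generates $Q_I^\vee$.
Given $i\in I$, choose a path of distinct nodes $j_1,\dots,j_r=i$ in $I$ such that $\al_{j_1}^\vee$ is short.
By \eqref{eq:step} and induction, all partial sums $\al_{j_1}^\vee+\dots+\al_{j_m}^\vee$ lie in $S$.
Hence $\al_i^\vee$ lies in $S$ or is a difference of two elements of $S$.

It remains to show $x_{\la+\ga}\in\Gr_{G,\leq\mu}$ for $\ga\in S$, which we do by descending induction on the height of $\ga$.
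If $\la+\ga$ is dominant, this is clear.
Otherwise $\lan\al_j,\la+\ga\ran<0$ for some $j$.
Then $\lan\al_j,\ga\ran<0$, and $j\in I_{\la+\ga,\mu}$ by \eqref{eq:neighbours}.
So \eqref{eq:step} applies and forces $\lan\al_j,\la\ran=0$.
Thus $s_j(\la+\ga)=\la+s_j\ga$, where $s_j\ga\in S$ has greater height than $\ga$.
\end{proof}

\begin{proposition}\label{prop:cartan}
If $G_\der$ is simply connected, then
\[
\varpi^{-1}\frt_I\;\subset\;C_{\la,\mu}\;\subset\;\bigoplus_{r\geq1}\varpi^{-r}\frt_I .
\]
\end{proposition}
\begin{proof}
The first inclusion follows from Lemmas~\ref{lem:sl2} and~\ref{lem:coroots}.
For the second, take $Y=\sum_r\varpi^{-r}Y_r\in C_{\la,\mu}$.
Let $\Lambda\subset X^*(T)$ be the annihilator of $Q_I^\vee$.
As $Q_I^\vee$ is a direct summand of $X_*(T)$, the space $\frt_I$ is the common kernel of the differentials $d\chi$ for $\chi\in\Lambda$.
Moreover, $\Lambda$ is generated by its dominant elements, because it contains a character that is positive on all $\al_j^\vee$ with $j\notin I$.
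So it suffices to show $d\chi(Y_r)=0$ for all $r$ and all dominant $\chi\in\Lambda$.

Let $V$ be the simple $G$-module of highest weight $\chi$, and put $N=\lan\chi,\mu\ran=\lan\chi,\la\ran$.
Consider the condition on $g\in LG(R)$ that $\varpi^Ng^{-1}$ act on $V\otimes R\rpot\varpi$ by a matrix with entries in $R\pot\varpi$.
It is closed and invariant under $L^+G$ on both sides, so it defines an $L^+G$-stable closed subfunctor of $\Gr_G$.
It holds for $g=\varpi^\mu$, since $\lan\eta,\mu\ran\leq N$ for all weights $\eta$ of $V$.
Hence it holds on the reduced scheme $\Gr_{G,\leq\mu}$, and in particular for $g=(1+\varepsilon Y)\varpi^\la$.
For this $g$ the operator $\varpi^Ng^{-1}$ multiplies the highest weight vector by $1-\varepsilon\sum_r\varpi^{-r}d\chi(Y_r)$.
Therefore all $d\chi(Y_r)$ vanish.
\end{proof}

\section{The normal locus}\label{sec:locus}
In this section we deduce Theorem~\ref{thm:locus}.
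Choose a central extension
\[
1\to Z\to\tilde G\to G\to1
\]
by a torus $Z$ such that $\tilde G_\der$ is simply connected.
For instance, one can take $\tilde G=G_{\rm sc}\rtimes T$, where $G_{\rm sc}$ is the simply connected cover of $G_\der$.
Let $\tilde T\subset\tilde B$ be the preimages of $T\subset B$, and let $\frz\subset\tilde\frt$ be the Lie algebras of $Z\subset\tilde T$.
The map $X_*(\tilde T)\to X_*(T)$ is surjective and identifies the coroot lattices.
Fix a lift $\tilde\mu$ of $\mu$.
Then each dominant $\la\leq\mu$ has a unique lift $\tilde\la\leq\tilde\mu$, and these are all the dominant cocharacters below $\tilde\mu$.
Consider the induced morphism
\[
f\colon\tilde X=\Gr_{\tilde G,\leq\tilde\mu}\longrightarrow X=\Gr_{G,\leq\mu}.
\]
The following lemma is well known.

\begin{lemma}\label{lem:finite}
The morphism $f$ is finite, and bijective on $k$-points.
\end{lemma}
\begin{proof}
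As $\tilde G\to G$ is smooth and surjective, $\tilde G(\calO)\to G(\calO)$ is surjective.
So $f$ maps each orbit $\Gr_{\tilde G,\tilde\la}$ onto $\Gr_{G,\la}$.
Two points with the same image therefore lie in the same orbit $\Gr_{\tilde G,\tilde\la}$, and they differ by an element of $Z(F)$.
Since $Z(\calO)$ acts trivially, we may take this element to be $\varpi^\zeta$ with $\zeta\in X_*(Z)$.
But $\varpi^\zeta$ maps $\Gr_{\tilde G,\tilde\la}$ to $\Gr_{\tilde G,\tilde\la+\zeta}$, so $\zeta=0$.
Thus $f$ is bijective on $k$-points, and being proper it is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
Put $I=I_{\la,\mu}$.
The map $\mathrm{Lie}(\tilde G)\to\frg$ has kernel $\frz$ and is an isomorphism on root spaces.
By \eqref{eq:tangent}, the kernel of $df$ at $x_{\tilde\la}$ is therefore
\[
C_{\tilde\la,\tilde\mu}\cap\bigoplus_{r\geq1}\varpi^{-r}\frz .
\]
By Proposition~\ref{prop:cartan} it vanishes if and only if $\tilde\frt_I\cap\frz=0$, that is, if and only if $\tilde\frt_I\to\frt$ is injective.
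As $I$ is independent for $\tilde G$, this says that $I$ is independent for $G$.

By Lemma~\ref{lem:finite}, $\calO_{X,x_\la}\subset\calO_{\tilde X,x_{\tilde\la}}$ is a finite extension of local domains with residue field $k$.
By Nakayama's lemma it is an equality if and only if $df$ is injective at $x_{\tilde\la}$, see \cite[Lemma II.7.4]{Har}.
Hence
\[
\calO_{X,x_\la}=\calO_{\tilde X,x_{\tilde\la}}\quad\Longleftrightarrow\quad I_{\la,\mu}\text{ is independent}.
\]
The case $\la=\mu$ shows that $f$ is birational.
Since $\tilde X$ is normal by Theorem~\ref{thm:sc}, $f$ is the normalization of $X$.
So the equality on the left means that $X$ is normal at $x_\la$, or equivalently along the orbit $\Gr_{G,\la}$.
\end{proof}

\section{The classification}\label{sec:classification}
In this section we read off Theorem~\ref{thm:classification} from Theorem~\ref{thm:locus}.
Let $G$ be almost simple with $p\mid\#\pi_1(G)$, which rules out the types $E_8$, $F_4$ and $G_2$.
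We have $\Delta=\{1,\dots,n\}$ and $Q^\vee\subset X_*(T)\subset P^\vee$, where $P^\vee$ is the coweight lattice.
All numerical data below are from \cite[Planches]{Bou}.

\subsection{Strategy of proof}
Each class in $P^\vee/Q^\vee$ has a least dominant element.
It is $0$ for the trivial class and a minuscule fundamental coweight for every other class, see \cite[Section 1]{Ste}.
Given a dominant $\mu\in X_*(T)$, let $\la$ be the least dominant element of its class, and put $I=I_{\la,\mu}$.
Then $I_{\nu,\mu}\subset I$ for all dominant $\nu\leq\mu$, so Theorem~\ref{thm:locus} gives
\begin{equation}\label{eq:global}
\Gr_{G,\leq\mu}\text{ is normal}\quad\Longleftrightarrow\quad I\text{ is independent}.
\end{equation}
The empty set is independent, which settles the case $\mu=\la$.
The set $\Delta$ is not independent, because $p$ divides the index of $Q^\vee$ in $X_*(T)$.
Few other sets can occur:

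\begin{lemma}\label{lem:support}
If $\emptyset\neq I\neq\Delta$, then $\la=\cw d$ for some $d$, and $I$ is a connected component of $\Delta\setminus\{d\}$.
\end{lemma}
\begin{proof}
Each component of $I$ has a neighbour $j\notin I$.
By \eqref{eq:neighbours}, a node $j\notin I$ has at most $\lan\al_j,\la\ran$ neighbours in $I$.
So $\la\neq0$, say $\la=\cw d$.
Then $d$ is the only node outside $I$ with a neighbour in $I$, and it has just one such neighbour.
The lemma follows.
\end{proof}

Outside type $A$ everything is now decided by the expansion $\omega_d=\sum_jc_j\al_j$ of a single fundamental weight.
Note that $c_j=\lan\omega_d,\cw j\ran$.

\begin{lemma}\label{lem:numerical}
Suppose that $G$ is not of type $A$ and that $\mu=\sum_jm_j\cw j$ is different from $\la$.
Then $\Gr_{G,\leq\mu}$ is normal if and only if $\la=\cw d$ for some $d$ and the coefficients $c_j$ of $\omega_d$ satisfy:
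\begin{enumerate}
\item[(a)] $\sum_jc_jm_j=c_d$;
\item[(b)] $c_e\notin\Z$ for every minuscule $\cw e\in X_*(T)$ whose class in $\pi_1(G)$ has order $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Outside type $A$ the diagram $\Delta\setminus\{d\}$ is connected whenever $\cw d$ is minuscule.
By \eqref{eq:global} and Lemma~\ref{lem:support}, normality thus means that $\la=\cw d$ for some $d$, that $d\notin I$, and that $\Delta\setminus\{d\}$ is independent.
The coefficient of $\al_d^\vee$ in $\mu-\la$ is $\lan\omega_d,\mu-\la\ran$, so $d\notin I$ is condition (a).
Linear independence can be tested in $X_*(T)/pX_*(T)$.
Hence $\Delta\setminus\{d\}$ fails to be independent if and only if there is $\nu\in X_*(T)\setminus Q^\vee$ with $p\nu\in Q^\vee$ and $\lan\omega_d,\nu\ran=0$.
Since $\lan\omega_d,Q^\vee\ran=\Z$, a class $\cw e+Q^\vee$ of order $p$ contains such a $\nu$ if and only if $c_e\in\Z$.
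\end{proof}

\subsection{Type $A_n$, $n\geq1$}\label{sec:typeA}
Here $P^\vee=\Z^{n+1}/\Z(1,\dots,1)$ has the basis $\cw1,\al_1^\vee,\dots,\al_{n-1}^\vee$.
So $\al_1^\vee,\dots,\al_{n-1}^\vee$ are linearly independent in $P^\vee\otimes k$, and a fortiori in $\frt$.
Thus $\Delta\setminus\{n\}$ is independent, and by symmetry so is $\Delta\setminus\{1\}$.
If $I\neq\Delta$, then $I$ lies in one of these two sets by Lemma~\ref{lem:support}.
Hence $\Gr_{G,\leq\mu}$ is normal if and only if $n\notin I$ or $1\notin I$.

Represent $\mu$ by integers $\mu_1\geq\dots\geq\mu_{n+1}$ with sum $d\in\{0,\dots,n\}$.
Then $\la=(1^d,0^{n+1-d})$, and the coefficient of $\al_n^\vee$ in $\mu-\la$ is $-\mu_{n+1}$.
So $n\notin I$ if and only if $\mu$ is a partition of $d$, that is, $\mu\leq(d,0,\dots,0)=d\cw1$.
Symmetrically, $1\notin I$ if and only if $\mu\leq d'\cw n$ for some $d'\in\{0,\dots,n\}$.
The values $0$ and $1$ of $d$ and $d'$ only give $\mu=\la$.
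This is Theorem~\ref{thm:classification} in type $A_n$.

\begin{proof}[Proof of Corollary~\ref{cor:typeA}]
As $\pi_1(G)$ is cyclic of order divisible by $p$, the kernel of $Q^\vee\otimes k\to\frt$ is a line.
It lies in the kernel of $Q^\vee\otimes k\to P^\vee\otimes k$, which is the line spanned by $\sum_ii\al_i^\vee=(n+1)\cw n$.
So a subset of $\Delta$ is independent if and only if it omits some $i$ with $p\nmid i$.
Now apply Theorem~\ref{thm:locus}.
\end{proof}

\begin{remark}\label{rem:correction}
In \cite[Corollary 1.3]{BR} normality along $\Gr_{G,\la}$ is asserted as soon as any one $n_i$ vanishes.
This fails for $G=\PGL_4$, $p=2$, $\la=2\cw2$ and $\mu=2\cw1+2\cw3=\la+\al_1^\vee+\al_3^\vee$.
The Levi subgroup for $\{1,3\}$ has derived group $(\SL_2\times\SL_2)/\boldsymbol\mu_2$, so \cite[Lemma 7.1]{BR} does not hold for all disconnected sets of nodes.
By Lemma~\ref{lem:support}, such sets play no role in the classification.
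\end{remark}

In the remaining types we assume $\mu\neq\la=\cw d$ and apply Lemma~\ref{lem:numerical}.
Recall that $\la\in X_*(T)$.

\subsection{Type $B_n$, $n\geq3$}
Here $p=2$ and $d=1$.
The class of $\cw1$ has order $2$, and $\omega_1=\al_1+\dots+\al_n$.
So (b) fails for $e=1$.

\subsection{Type $C_n$, $n\geq2$}
Here $d=n$.
We have $\cw j\in Q^\vee$ for $j<n$, so $m_n\geq1$.
As all $c_j$ are positive, (a) has no solution $\mu\neq\la$.

\subsection{Type $D_n$, $n\geq4$}
Here $p=2$ and $d\in\{1,n-1,n\}$.
If $d=1$, then $c_1=1$ and the class of $\cw1$ has order $2$, so (b) fails.
Let $d=n$.
Then
\[
c_j=\tfrac j2\quad(j\leq n-2),\qquad c_{n-1}=\tfrac{n-2}4,\qquad c_n=\tfrac n4 .
\]
Since $\mu\equiv\cw n$ modulo $Q^\vee$, the sum $m_{n-1}+m_n$ is odd.
Condition (a) and $\mu\neq\la$ force $m_n=0$, and then $m_{n-1}=1$ because $3c_{n-1}>c_n$.
What is left of $c_n$ is $\frac12=c_1$.
So the only solution is $\mu=\cw1+\cw{n-1}$, which does lie in the class of $\cw n$.
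We turn to (b).
\begin{itemize}
\item If $n$ is odd, then $\cw n$ generates $P^\vee/Q^\vee$, so $G$ is adjoint. None of $c_1,c_{n-1},c_n$ is an integer, and (b) holds.
\item If $n\equiv0\bmod4$, then $P^\vee/Q^\vee\simeq(\Z/2)^2$, and (b) fails for $e=n$.
\item If $n\equiv2\bmod4$, then $P^\vee/Q^\vee\simeq(\Z/2)^2$, and $c_{n-1}$ is the only integer among $c_1,c_{n-1},c_n$. So (b) holds if and only if $\cw{n-1}\notin X_*(T)$, that is, if and only if $G$ is the half-spin group.
\end{itemize}
The case $d=n-1$ is obtained by exchanging $n-1$ and $n$.
It contributes $\mu=\cw1+\cw n$ for $n$ odd.
It contributes nothing for $n$ even, since $\cw{n-1}$ is not a cocharacter of the half-spin group in our numbering.

\subsection{Type $E_6$}
Here $G$ is adjoint, $p=3$ and $d\in\{1,6\}$.
For $d=1$ we have $(c_j)=\frac13(4,3,5,6,4,2)$.
Neither $c_1$ nor $c_6$ is an integer, so (b) holds and $\lan\omega_1,-\ran$ embeds $\pi_1(G)$ into $\Q/\Z$.
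In particular, all solutions of (a) lie in the class of $\cw1$.
Those different from $\la$ are $\cw5$ and $2\cw6$.
By the diagram symmetry, $d=6$ gives $\cw3$ and $2\cw1$.

\subsection{Type $E_7$}
Here $G$ is adjoint, $p=2$, $d=7$ and $(c_j)=\frac12(2,3,4,6,5,4,3)$.
Condition (b) holds as $c_7\notin\Z$.
The only solution of (a) different from $\la$ is $\cw2$, and it lies in the non-trivial class because $c_2\notin\Z$.
This completes the proof of Theorem~\ref{thm:classification}.\qed

\begin{thebibliography}{MOV05}

\bibitem[Bie25]{Bie}
P.~Bieker, \emph{Normality of Schubert varieties in affine Grassmannians II: The tamely ramified case}, arXiv:2508.04876.

\bibitem[BR23]{BR}
P.~Bieker and T.~Richarz, \emph{Normality of Schubert varieties in affine Grassmannians}, arXiv:2312.11154.

\bibitem[Bou68]{Bou}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

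\bibitem[Fal03]{Fal}
G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

\bibitem[FM99]{FM}
M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags I. Case of global curve $\mathbb P^1$}, Amer. Math. Soc. Transl. Ser.~2 \textbf{194} (1999), 81--112.

\bibitem[HLR24]{HLR}
T.~J.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{On the normality of Schubert varieties: remaining cases in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024), 895--959.

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[KPZ24]{KPZ}
M.~Kisin, G.~Pappas and R.~Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.

\bibitem[MOV05]{MOV}
A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{The minimal degeneration singularities in the affine Grassmannians}, Duke Math. J. \textbf{126} (2005), 233--249.

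\bibitem[PR08]{PR}
G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[PZ23]{PZ}
G.~Pappas and R.~Zhou, \emph{On the smooth locus of affine Schubert varieties}, arXiv:2312.14827.

\bibitem[Ste98]{Ste}
J.~R.~Stembridge, \emph{The partial order of dominant weights}, Adv. Math. \textbf{136} (1998), 340--364.

\bibitem[Zhu17]{Zhu}
X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, in: Geometry of moduli spaces and representation theory, IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017, 59--154.

\end{thebibliography}

\end{document}
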